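\documentclass[11pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Pp}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathbf L}
\newcommand{\tY}{\widetilde Y}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\arxiv}[1]{\href{https://arxiv.org/abs/#1}{arXiv:#1}}

\title[Canonical nefness in non-K\"ahler families]{\bfseries Canonical nefness in smooth non-K\"ahler families}
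\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-1.2em}
\begin{abstract}
Let $f\colon X\to\Delta$ be a smooth proper holomorphic map that has a
good minimal model with isolated singularities. Neither $X$ nor any
fiber is assumed to be K\"ahler. We prove that if $K_{X_t}$ is nef for
\emph{one} $t$, then it is semiample for \emph{every} $t$. This solves
the non-K\"ahler form of the Campana--Peternell problem for such
families, in every dimension and every Kodaira dimension.
\end{abstract}

\section{Introduction}\label{sec:introduction}

Let $f\colon X\to\Delta$ be a smooth proper holomorphic map to the unit
disc, with connected fibers $X_t$. Campana and Peternell asked whether
a K\"ahler manifold with non-nef canonical bundle can be a limit of
manifolds with nef canonical bundle \cite[Problem~3.14]{CP99}. Li, Liu
and Rao showed that it cannot when $f$ is a K\"ahler morphism
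\cite{LLR26}.

The K\"ahler condition, however, is not preserved in the limit
\cite{Hir62}. It can fail even for limits of canonically polarized
manifolds, in every dimension at least four \cite{Li26}. This leads to
the following form of the question.

\medskip
\noindent\emph{Problem.} \emph{Suppose that the fibers $X_t$, $t\ne0$,
are good minimal models, and make no K\"ahler assumption on $X_0$. Is
$K_{X_0}$ nef?}
\medskip

In hypotheses, \emph{nef} will only mean nonnegative on every compact
curve. Our conclusions give semiampleness, which implies nefness in the
analytic sense as well.

\begin{definition}\label{def:model}
Let $f\colon X\to\Delta$ be a proper holomorphic map from a connected
complex manifold. A \emph{good minimal model} of $f$ is a proper map
$g\colon Y\to\Delta$, with a bimeromorphic map $X\dashrightarrow Y$
over $\Delta$, such that $Y$ is normal with canonical singularities and
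$K_Y$ is semiample over a neighborhood of each point of $\Delta$.
\end{definition}

The space $Y$ need not be K\"ahler or $\Q$-factorial. Taking $f$
constant gives the definition for a compact manifold.

\begin{theorem}\label{thm:main}
Let $f\colon X\to\Delta$ be a smooth proper holomorphic map with
connected fibers. Suppose that $f$ has a good minimal model $Y$ with
isolated singularities. If $K_{X_{t_*}}$ is nef for some $t_*\in\Delta$,
then $K_{X_t}$ is semiample for every $t\in\Delta$, and the map
$X\dashrightarrow Y$ is crepant.
\end{theorem}

The hypothesis on $Y$ depends only on the bimeromorphic class of the
family. It concerns the total space, and the fibers of $Y$ are not
required to have isolated singularities. A typical application is the
following.

\begin{corollary}\label{cor:filling}
Let $g\colon Y\to\Delta$ be proper and flat with connected fibers, and
smooth over $\Delta\setminus\{0\}$. Assume that $Y_0$ has isolated
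canonical singularities and that $K_Y$ is semiample. Let $X\to\Delta$
be a smooth proper family with a bimeromorphic map to the base change
of $Y$ by $t\mapsto t^k$, which is an isomorphism over
$\Delta\setminus\{0\}$. Then $K_{X_0}$ is semiample.
\end{corollary}

For projective families the problem was studied by Wi\'sniewski
\cite{Wi91} and by Andreatta--Peternell \cite{AP97}. Besides
\cite{LLR26}, the closest result is that of Chen--Rao--Wang
\cite{CRW26}, who proved that canonical nefness passes from a K\"ahler
fiber to the nearby fibers without assuming that the total space is
K\"ahler. These arguments use a polarization or a K\"ahler class on the
non-nef fiber to obtain a contraction or a compact family of minimal
rational curves. On a non-K\"ahler fiber an effective curve can be
homologous to zero, and neither construction is available.

We do not solve the Problem in full. Our proof uses the assumption that
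$Y$ has isolated singularities, and we have not been able to remove it;
see Remark~\ref{rem:limits}. In particular, Theorem~\ref{thm:main} does
not contain the theorem of \cite{LLR26}, which makes no assumption on
minimal models.

Smoothness of $f$ is used only through Ehresmann's theorem.
Theorem~\ref{thm:main} is a consequence of the following more precise
statement, which allows singular fibers.

\begin{theorem}\label{thm:local}
Let $f\colon X\to\Delta$ be a proper surjective holomorphic map from a
connected complex manifold of dimension $N\ge2$, with a good minimal
model $Y$ having isolated singularities. Suppose that $K_X$ is nef on
some fiber, and that the specialization maps
\[
 H^k(X_0,\Q)\longrightarrow H^k(X_t,\Q),\qquad 0<|t|\ll1,
\]
are injective for all $k\ge N$. Then, over a neighborhood of $0$, the
bundle $K_X$ is semiample and $X\dashrightarrow Y$ is crepant.
\end{theorem}

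The proof also gives a statement about a single manifold. For
projective manifolds it follows from the Ionescu--Wi\'sniewski
inequality for an extremal ray.

\begin{theorem}\label{thm:compact}
Let $X$ be a connected compact complex manifold of dimension $N$ having
a good minimal model with isolated singularities. Then the stable base
locus of $K_X$ is empty or has dimension at least $N/2$.
\end{theorem}

\medskip
\noindent\textbf{Ideas of the proof of Theorem~\ref{thm:local}.}
As in \cite{Wi91,LLR26}, we show that the locus where $K_X$ fails to be
nef must be large, and that topology forbids this. Both steps are
carried out without rational curves. We compare the motivic volumes
defined by $X$ and by $Y$ on a common resolution. These volumes are due
to Kontsevich, Denef--Loeser \cite{DL99} and Batyrev \cite{Bat98}, and
their monotonicity in the canonical divisor goes back to Wang
\cite{Wan98}.

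\medskip
\noindent\textbf{(1) A measure that vanishes on smooth families.}
For a manifold $M$ proper over $\Delta$, let $V(M)$ be the Poincar\'e
polynomial of the kernel of $H^*(M)\to H^*(M_t)$. It is the usual
Poincar\'e polynomial when $M$ lies over $0$, and it is zero when $M$
is smooth over $\Delta$. It satisfies the blow-up formula, so Bittner's
method \cite{Bit04} extends it additively. No K\"ahler condition enters
(Section~\ref{sec:preliminaries} and Appendix~\ref{app:additive}).

\medskip
\noindent\textbf{(2) A dimension bound without a contraction.}
One nef fiber confines the stable base locus $B$ of $K_X$ to a discrete
set of fibers (Section~\ref{sec:base}). Let $Z$ be the image of
$B\cap X_0$ under the graph of the pluricanonical map. Over a general
point of $Z$, the $Y$-volume of the part lying above $B$ is the
difference of the polynomials of two constructible sets, one in $Y$ and
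one in $X\setminus B$. Being nonzero, it has nonnegative degree. This
bounds a sum of discrepancies, and gives $\dim B>\dim Z$ and then
$2\dim B\ge N$ (Section~\ref{sec:dimension}). For flipping
contractions, the idea of deducing such a bound from discrepancies is
due to Shokurov \cite{Sho02}.

\medskip
\noindent\textbf{(3) Positivity in degrees at least $N$.}
The volume drops from $X$ to $Y$ by a term of degree $2\dim B$. By
semipurity, isolated singularities of $Y$ cannot account for a loss in
any degree $k\ge N$ (Section~\ref{sec:positivity}). The drop must
therefore be visible in $V(X)$, contrary to the hypothesis.

\medskip
\noindent\emph{Organization.}
Section~\ref{sec:preliminaries} sets up the volumes.
Sections~\ref{sec:base} and \ref{sec:dimension} treat the base locus,
and Section~\ref{sec:positivity} treats the singular points of $Y$. The
results above are proved in Section~\ref{sec:proof}.

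\section{Preliminaries}\label{sec:preliminaries}

\subsection{Germs over the disc}
Unless stated otherwise, complex spaces are reduced and proper over
$\Delta$, and are regarded as germs along the fiber over $0$. Thus we
shrink $\Delta$ finitely many times without comment. Such a germ has
finitely many irreducible components. A subset is \emph{vertical} if it
lies over $0$; a manifold may itself be vertical. A subset is
\emph{constructible} if it is a finite union of differences of closed
analytic subsets. Cohomology has rational coefficients.

For a simple normal crossing (snc) divisor $D=\bigcup_iD_i$ on a
manifold $M$ and a set of indices $J$, put
\[
 D_J=\bigcap_{j\in J}D_j,\qquad
 D_J^\circ=D_J\setminus\bigcup_{i\notin J}D_i,\qquad D_\varnothing=M.
\]

\subsection{External theorems}
We use resolution of singularities and elimination of indeterminacy
freely, together with the following two results.

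\begin{theorem}[Weak factorization]\label{ext:WF}
Let $M_1\dashrightarrow M_2$ be a bimeromorphic map of manifolds over
$\Delta$ that identifies the complements of two snc divisors. It is a
composite of blow-ups and blow-downs along connected smooth centers
disjoint from this common open set. At each stage the complement of the
open set is an snc divisor having normal crossings with the center, and
the manifold maps holomorphically to $M_1$ or to $M_2$.
\end{theorem}

This is \cite[Theorem~0.3.1]{AKMW02} for compact manifolds. For
analytic germs along a compact set, blow-ups of ideals are factored in
\cite{AT19}. The general case reduces to this one by Hironaka's Chow
lemma \cite{Hir75}, as in \cite[\S1.3]{AKMW02}.

\begin{theorem}[Semipurity; Goresky--MacPherson, Steenbrink]
\label{ext:semipure}
Let $(Y,y)$ be a normal isolated singularity of dimension $N$. Let
$\tY\to Y$ be a projective resolution that is an isomorphism away from
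$y$, and whose fiber $G$ over $y$ is an snc divisor. For $k\ge N$, the
mixed Hodge structure $H^k(G)$ is pure of weight $k$, and the composite
\[
 H^k_G(\tY)\longrightarrow H^k(\tY)\longrightarrow H^k(G)
\]
is surjective.
\end{theorem}

See \cite[\S1]{Ste83} or \cite[Chapter~6]{PS08}. The statement is local
at $y$, so it requires no global K\"ahler hypothesis.

\subsection{The vertical Poincar\'e polynomial}
Let $M$ be a manifold proper over $\Delta$. When the disc is small, $M$
is smooth over $\Delta\setminus\{0\}$ and $H^*(M)=H^*(M_0)$. Define
\begin{equation}\label{eq:V}
 V(M)=\sum_k\dim\ker\bigl(H^k(M)\to H^k(M_t)\bigr)\,u^k\in\Z[u],
 \qquad t\ne0,
\end{equation}
and put $\LL=u^2$.

\begin{proposition}\label{prop:additive}
The polynomial \eqref{eq:V} extends to all constructible sets, with the
following properties.
\begin{enumerate}
\item[(a)] $V(C\sqcup C')=V(C)+V(C')$.
\item[(b)] If a modification $\mu\colon M'\to M$ is an isomorphism over
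a neighborhood of $C\subset M$, then $V(\mu^{-1}C)=V(C)$.
\item[(c)] If $\mathcal E$ is a holomorphic vector bundle of rank $r$ on
the closure of $C$, then
$V(\Pp(\mathcal E)|_C)=(1+\LL+\dots+\LL^{r-1})V(C)$.
\item[(d)] If $C$ is vertical and nonempty, then $V(C)$ has degree
$2\dim C$ and positive leading coefficient.
\end{enumerate}
\end{proposition}

The proof is given in Appendix~\ref{app:additive}.

\subsection{Weighted volumes}
Let $D=\bigcup_iD_i$ be an snc divisor on $M$, and let $a=(a_i)$ be
positive rational weights. For a constructible set $C\subset M$, put
\begin{equation}\label{eq:volume}
 I_a(C)=\sum_JV(D_J^\circ\cap C)\prod_{j\in J}\frac{\LL-1}{\LL^{a_j}-1}.
\end{equation}
This is a rational function of a root of $u$, additive in $C$. It is
unchanged when components of weight one are added to $D$. A nonzero
function of this kind is asymptotic to $\lambda u^\delta$ as
$u\to+\infty$. We call $\delta$ its \emph{degree} and $\lambda$ its
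\emph{leading coefficient}, and we set $\deg0=-\infty$.

\begin{lemma}\label{lem:degree}
If $C$ is vertical and nonempty, then $I_a(C)$ has positive leading
coefficient, and
\[
 \tfrac12\deg I_a(C)=\max_{J:\,D_J^\circ\cap C\ne\varnothing}
 \Bigl(\dim(D_J^\circ\cap C)+|J|-\sum_{j\in J}a_j\Bigr).
\]
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:additive}(d), every nonzero summand of
\eqref{eq:volume} has positive leading coefficient, and its degree is
twice the expression in parentheses. The leading terms cannot cancel.
\end{proof}

The next lemma is the change of variables formula of
\cite{Bat98,DL99}. We include a proof because our spaces are not
algebraic.

\begin{lemma}\label{lem:change}
Let $\mu\colon M'\to M$ be a modification of manifolds, and let $D'$ be
an snc divisor containing $\mu^{-1}(D)$ and the exceptional locus of
$\mu$. Define weights $a'$ by
\[
 \sum_i(1-a'_i)D'_i=\mu^*\Bigl(\sum_i(1-a_i)D_i\Bigr)-K_{M'/M},
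\]
where $K_{M'/M}$ is the Jacobian divisor. Then $a'_i>0$ for all $i$, and
$I_{a'}(\mu^{-1}C)=I_a(C)$ for every constructible $C\subset M$.
\end{lemma}

\begin{proof}
Suppose first that $\mu$ blows up a connected submanifold $T$ of
codimension $r$ having normal crossings with $D$. Put
$K=\{i:T\subset D_i\}$ and $k=|K|$. The exceptional divisor has weight
\[
 a_0=r-k+\sum_{i\in K}a_i>0.
\]
By Proposition~\ref{prop:additive}(a) and (b), we may assume that
$C\subset T\cap D_J^\circ$ for one $J\supset K$.

The set $\mu^{-1}C$ is a $\Pp^{r-1}$-bundle over $C$. It lies in the
strict transform of $D_j$ for $j\in J\setminus K$, and the strict
transforms of the $D_i$, $i\in K$, cut out $k$ independent hyperplane
subbundles. For $K'\subset K$, consider the part lying on exactly the
hyperplanes indexed by $K'$. By inclusion--exclusion and
Proposition~\ref{prop:additive}(c), its polynomial is $V(C)$ times
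\[
 (\LL-1)^{k-|K'|-1}\LL^{r-k}\quad(K'\ne K),\qquad
 \frac{\LL^{r-k}-1}{\LL-1}\quad(K'=K).
\]
Apart from $V(C)$ and the factors indexed by $J\setminus K$, the volume
of $\mu^{-1}C$ is therefore
\[
 \frac{(\LL-1)^k}{\LL^{a_0}-1}
 \Bigl(\LL^{r-k}\prod_{i\in K}\frac{\LL^{a_i}}{\LL^{a_i}-1}
 -\prod_{i\in K}\frac1{\LL^{a_i}-1}\Bigr)
 =\prod_{i\in K}\frac{\LL-1}{\LL^{a_i}-1}.
\]
This proves the formula for one blow-up.

In general, embedded resolution gives a sequence $M_1\to M$ of such
blow-ups, with centers over $\mu(D')$, after which the inverse image of
$\mu(D')$ is an snc divisor $D_1$. Then
$M_1\setminus D_1\simeq M'\setminus D'$. Apply Theorem~\ref{ext:WF} to
$M_1\dashrightarrow M'$. Every intermediate manifold maps to $M$, so it
carries weights defined by the same rule and an inverse image of $C$.
By the case already treated, each step preserves positivity of the
weights and the volume of this inverse image.
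\end{proof}

\section{The canonical base locus and one nef fiber}\label{sec:base}

In Sections~\ref{sec:base}--\ref{sec:positivity}, $X$ is a connected
manifold of dimension $N\ge2$, the map $f\colon X\to\Delta$ is proper
and possibly constant, and $Y$ is a good minimal model with isolated
singularities. We work over a neighborhood of $0$, so that
$S=\Sing Y$ is finite and vertical.

Choose a resolution $\tY\to Y$ by blow-ups over $S$, such that the
inverse image $G$ of $S$ is an snc divisor. By further blow-ups along
smooth centers of codimension at least two, choose $W\to\tY$ with
morphisms
\[
 p\colon W\longrightarrow X,\qquad q\colon W\longrightarrow Y
\]
and an snc divisor $D=\bigcup_iD_i$ containing the exceptional loci of
both. By construction, there is an effective $q$-exceptional divisor
$F$ such that $-F$ is $q$-ample. Let $a_i$ and $c_i$ be the log
discrepancies of $D_i$ for $X$ and for $Y$:
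\begin{equation}\label{eq:discrepancies}
 K_W=p^*K_X+\sum_i(a_i-1)D_i=q^*K_Y+\sum_i(c_i-1)D_i.
\end{equation}
All these numbers are at least one. Put
\[
 E=\sum_i(c_i-a_i)D_i=p^*K_X-q^*K_Y,\qquad B=p(|E|),
\]
where $|E|$ is the support of $E$. The map $X\dashrightarrow Y$ is
\emph{crepant} if $E=0$.

Choose $m>0$ such that $mK_Y$ is Cartier and generated by sections
$s_0,\dots,s_\rho$. They define a morphism $h\colon Y\to\Pp^\rho$.

\begin{lemma}\label{lem:base}
The $s_j$ induce sections of $mK_X$ whose common zero set is $B$.
Moreover, $E\ge0$ and $|E|=p^{-1}(B)$.
\end{lemma}

\begin{proof}
Since $c_i\ge1$, each $q^*s_j$ is a holomorphic $m$-canonical form on
$W$. It descends to $X$ by Hartogs' theorem. Let
$\mathfrak b\subset\OO_X$ be the base ideal of the resulting sections of
$mK_X$. The $q^*s_j$ generate $q^*(mK_Y)$, so \eqref{eq:discrepancies}
gives $\mathfrak b\cdot\OO_W=\OO_W(-mE)$. All the assertions follow.
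\end{proof}

On a higher resolution $E$ is replaced by its pullback, so $B$ does not
depend on any of the choices. The same construction applies near every
point of the original disc. It thus defines a closed analytic subset
$B$ of the whole of $X$, which is the relative stable base locus of
$K_X$.

\begin{proposition}\label{prop:vertical}
If $K_X$ is nef on the fiber $X_{t_*}$, then
$B\cap X_{t_*}=\varnothing$. Consequently $f(B)$ is a discrete subset
of the original disc.
\end{proposition}

\begin{proof}
Carry out the construction above near $t_*$. A component $D_i$ that is
not $q$-exceptional has $c_i=1\le a_i$. Since $E\ge0$, it follows that
$E$ is $q$-exceptional.

Let $y\in Y_{t_*}$. For a curve $C\subset q^{-1}(y)$ we have
$E\cdot C=K_X\cdot p_*C\ge0$. Choose a rational $\varepsilon>0$ so
small that every component of $E$ has positive coefficient in
$E-\varepsilon F$. This divisor is ample on the projective fiber
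$q^{-1}(y)$, and hence $q$-ample over a neighborhood of $y$. It is also
$q$-exceptional, so the negativity lemma \cite[Lemma~3.39]{KM98} gives
$E-\varepsilon F\le0$ there. Thus $|E|$ misses $q^{-1}(y)$, which proves
the first assertion.

By Remmert's theorem, $f(B)$ is an analytic subset of the disc. It
omits $t_*$, so it is discrete.
\end{proof}

We now record the two volumes on $W$. Lemma~\ref{lem:change}, applied
to $p$ and to $W\to\tY$, gives
\begin{align}
 I_a(p^{-1}C)&=V(C)&&\text{for constructible }C\subset X,
 \label{eq:Xvolume}\\
 I_c(q^{-1}C)&=V(C)&&\text{for constructible }C\subset Y\setminus S.
 \label{eq:Yvolume}
\end{align}
A stratum $D_J^\circ$ either lies in $|E|$ or is disjoint from it, and
in the second case $a_j=c_j$ for all $j\in J$. Hence
\begin{equation}\label{eq:agree}
 I_a(C)=I_c(C)\qquad\text{for constructible }C\subset W\setminus|E|.
\end{equation}

\section{A lower bound for the dimension of the base locus}
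\label{sec:dimension}

Assume in this section that $B$ is nonempty and vertical, and put
$d=\dim B$. Let $\mathcal J$ be the set of those $J$ for which
$D_J^\circ$ is nonempty and contained in $|E|$. By
Lemma~\ref{lem:base},
\begin{equation}\label{eq:strict}
 \sum_{j\in J}a_j<\sum_{j\in J}c_j\qquad(J\in\mathcal J).
\end{equation}

\begin{lemma}\label{lem:drop}
We have $d=\max_{J\in\mathcal J}\bigl(N-\sum_{j\in J}a_j\bigr)$ and
$\deg I_c(|E|)<2d$.
\end{lemma}

\begin{proof}
By \eqref{eq:Xvolume}, $I_a(|E|)=V(B)$, which has degree $2d$. A
nonempty stratum $D_J^\circ$ has dimension $N-|J|$, so
Lemma~\ref{lem:degree} gives the first assertion. The same lemma for
the weights $c$, together with \eqref{eq:strict}, gives the second.
\end{proof}

Put $h_W=h\circ q$, and let
\[
 Z=h_W(|E|)\subset\Pp^\rho,\qquad e=\dim Z.
\]
The set $Z$ is closed and analytic, because $|E|$ is compact.

\begin{lemma}\label{lem:graph}
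$d+e\ge N-1$.
\end{lemma}

\begin{proof}
Let $\Gamma\subset X\times\Pp^\rho$ be the image of $(p,h_W)$. It is
irreducible of dimension $N$ and surjects onto $X$. On $\Gamma$ we have
$z_is_j=z_js_i$, where the $z_i$ are the homogeneous coordinates. Thus,
on the chart $z_j\ne0$, the inverse image of $B$ in $\Gamma$ is defined
by the single equation $s_j=0$. It therefore has dimension $N-1$. It is
the image of $p^{-1}(B)=|E|$, so it lies in $B\times Z$.
\end{proof}

The following proposition takes the place of bend-and-break.

\begin{proposition}\label{prop:larger}
If $e>0$, then $d>e$.
\end{proposition}

\begin{proof}
Choose a general point $z$ of an $e$-dimensional irreducible component
of $Z$. Since $e>0$ and $S$ is finite, $z\notin h(S)$. For
$J\in\mathcal J$, every component of $D_J$ maps into $Z$. By generality
of $z$, a component meeting $h_W^{-1}(z)$ maps onto the chosen
component of $Z$, and the fiber-dimension theorem gives
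\begin{equation}\label{eq:generic-fiber}
 \dim\bigl(D_J\cap h_W^{-1}(z)\bigr)\le N-|J|-e.
\end{equation}

The sections $s_j$ define a morphism $h_X\colon X\setminus B\to\Pp^\rho$
with $h_X\circ p=h_W$ on $W\setminus|E|$. Consider the vertical sets
\[
 W_z=h_W^{-1}(z)\cap W_0,\qquad
 Y_z=h^{-1}(z)\cap Y_0,\qquad
 U_z=h_X^{-1}(z)\cap X_0.
\]
The first two are compact analytic sets. The third is constructible: it
is the complement of $B$ in the subset of $X_0$ where all
$z_is_j-z_js_i$ vanish. We have
\[
 W_z=q^{-1}(Y_z),\qquad W_z\setminus|E|=p^{-1}(U_z),\qquad
 Y_z\cap S=\varnothing.
\]
By \eqref{eq:Yvolume}, $I_c(W_z)=V(Y_z)$. By \eqref{eq:agree} and
\eqref{eq:Xvolume}, $I_c(W_z\setminus|E|)=V(U_z)$. Subtracting,
\begin{equation}\label{eq:polynomial}
 I_c(W_z\cap|E|)=V(Y_z)-V(U_z)\in\Z[u].
\end{equation}

The set $W_z\cap|E|$ is nonempty because $z\in Z$. By
Lemma~\ref{lem:degree}, the left side of \eqref{eq:polynomial} is
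nonzero. A nonzero polynomial has nonnegative degree, so the same lemma
gives $J\in\mathcal J$ with $D_J^\circ\cap W_z\ne\varnothing$ and
\[
 \dim(D_J^\circ\cap W_z)+|J|-\sum_{j\in J}c_j\ge0.
\]
Together with \eqref{eq:generic-fiber}, this yields
$N-\sum_{j\in J}c_j\ge e$. Finally, Lemma~\ref{lem:drop} and
\eqref{eq:strict} give
\[
 d\ \ge\ N-\sum_{j\in J}a_j\ >\ N-\sum_{j\in J}c_j\ \ge\ e.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:half}
If $B$ is nonempty and vertical, then $2\dim B\ge N$.
\end{corollary}

\begin{proof}
If $e>0$, then $2d\ge d+e+1\ge N$ by Proposition~\ref{prop:larger} and
Lemma~\ref{lem:graph}. If $e=0$, then Lemma~\ref{lem:graph} gives
$2d\ge2N-2\ge N$.
\end{proof}

\section{Vertical cohomology of the minimal model}\label{sec:positivity}

\begin{proposition}\label{prop:positive}
For every $k\ge N$, the coefficient of $u^k$ in $V(Y\setminus S)$ is
nonnegative.
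\end{proposition}

\begin{proof}
By Proposition~\ref{prop:additive}, $V(Y\setminus S)=V(\tY)-V(G)$.

The divisor $G$ is vertical and projective. On its smooth closed strata
$V$ is the Poincar\'e polynomial. By inclusion--exclusion, $V(G)$ is
therefore the virtual Poincar\'e polynomial of $G$, whose coefficient
of $u^k$ is
\[
 \sum_i(-1)^{i+k}\dim\gr^{\mathrm w}_kH^i(G).
\]
Here $\gr^{\mathrm w}$ refers to the weight filtration. Since $G$ is
compact, the terms with $i<k$ vanish. The terms with $i>k\ge N$ vanish
by Theorem~\ref{ext:semipure}, and the remaining term is $\dim H^k(G)$.

By the same theorem, the image of $H^k_G(\tY)\to H^k(\tY)$ has dimension
at least $\dim H^k(G)$. For $t\ne0$ the fiber $\tY_t$ misses $G$, so
this image lies in the kernel of $H^k(\tY)\to H^k(\tY_t)$. Thus the
coefficient of $u^k$ in $V(\tY)$ is at least $\dim H^k(G)$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

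\begin{proof}[Proof of Theorem~\ref{thm:local}]
By Proposition~\ref{prop:vertical}, $f(B)$ is discrete. The nef fiber is
no longer needed, and we shrink $\Delta$ so that $B\subset X_0$. By
Lemma~\ref{lem:base}, it suffices to show that $B$ is empty. Suppose
that it is not, and put $d=\dim B$. Corollary~\ref{cor:half} gives
$2d\ge N$.

We compute $I_c(W\setminus|E|)$ in two ways. By \eqref{eq:agree} and
\eqref{eq:Xvolume}, it equals $V(X)-V(B)$. By additivity and
\eqref{eq:Yvolume}, it equals
$V(Y\setminus S)+I_c(q^{-1}S)-I_c(|E|)$. Hence
\begin{equation}\label{eq:final}
 V(X)+I_c(|E|)\ =\ V(B)+I_c(q^{-1}S)+V(Y\setminus S).
\end{equation}

The hypothesis on the specialization maps says that $\deg V(X)<N\le2d$.
By Lemma~\ref{lem:drop}, the left side of \eqref{eq:final} therefore
has degree less than $2d$.

On the right side, $V(B)$ has degree $2d$ and positive leading
coefficient. The term $I_c(q^{-1}S)$ is zero or has positive leading
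coefficient, by Lemma~\ref{lem:degree}. If $V(Y\setminus S)$ has degree
at least $2d$, then its leading coefficient is positive, by
Proposition~\ref{prop:positive} and $2d\ge N$. Thus the terms of highest
degree do not cancel, and the right side has degree at least $2d$. This
is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that the fibers have positive dimension. Adjunction gives
$K_X|_{X_t}\simeq K_{X_t}$. By Ehresmann's theorem, the specialization
maps at every point of $\Delta$ are isomorphisms. Apply
Theorem~\ref{thm:local} at each point, after moving it to $0$ by an
automorphism of the disc.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:filling}]
The base change $Y'$ is a one-parameter deformation of $Y_0$, so it has
canonical singularities by Kawamata's theorem \cite{Kaw99}. It is smooth
over $\Delta$ outside the finite set $\Sing Y_0$. For divisible $m$, the
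sheaf $\OO_{Y'}(mK_{Y'/\Delta})$ agrees with the pullback of
$\OO_Y(mK_{Y/\Delta})$ outside this set, and hence everywhere. Thus $Y'$
is a good minimal model of $X\to\Delta$ with isolated singularities.
The bundle $K_{X_t}$ is nef for $t\ne0$, so Theorem~\ref{thm:main}
applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compact}]
For $N\le1$, the manifold is its own minimal model. For $N\ge2$, map $X$
to $0\in\Delta$. The stable base locus $B$ is then vertical, and
Corollary~\ref{cor:half} applies.
\end{proof}

\begin{remark}\label{rem:node}
The following local model shows the role of the degree $N$. Let $M$ be
the total space of $\OO(-1)^{\oplus r}$ over $\Pp^r$, with homogeneous
coordinates $x_0,\dots,x_r$ and fiber coordinates $y_1,\dots,y_r$, and
put $t=\sum_{i=1}^rx_iy_i$. The fibers over $t\ne0$ contain no compact
curves, while $K_M$ has degree $-1$ on a line in the zero section. The
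zero section has dimension $r=N/2$. Its class in $H^N(M)$ is nonzero and
vanishes on the nearby fibers. The function $t$ has exactly one
critical point, which is nondegenerate.
\end{remark}

\begin{remark}\label{rem:limits}
Finiteness of $S$ is used twice. In Proposition~\ref{prop:larger} it
makes $Y$ smooth along $Y_z$, so that \eqref{eq:polynomial} is a
polynomial. In Proposition~\ref{prop:positive} it keeps the negative
coefficients of $V(Y\setminus S)$ below degree $N$. When $\dim S>0$,
such coefficients can occur in higher degrees, and \eqref{eq:final}
alone gives no contradiction. We do not know whether
Theorem~\ref{thm:main} holds for good minimal models with arbitrary
singularities.
\end{remark}

\appendix
\section{Additivity of the vertical Poincar\'e polynomial}
\label{app:additive}

We prove Proposition~\ref{prop:additive}. The argument is Bittner's
\cite{Bit04}, applied to germs over the disc.

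\begin{proof}[Proof of Proposition~\ref{prop:additive}]
\emph{Step 1: proper manifolds.}
Let $T\subset M$ be a closed submanifold of codimension $r$, and let $F$
be the exceptional divisor of $\Bl_TM$. For small $t\ne0$, both $M$ and
$T$ are smooth over $t$, so the fiber of $\Bl_TM$ is $\Bl_{T_t}M_t$. The
decomposition
\[
 H^k(\Bl_TM)=H^k(M)\oplus\bigoplus_{i=1}^{r-1}H^{k-2i}(T)
\]
holds for all complex manifolds. It is given by pullbacks, products with
$c_1(\OO_F(1))$ and the Gysin map of $F$, all of which commute with
restriction to the fiber. The same is true of the Leray--Hirsch
decomposition of a projective bundle. Hence (c) holds when $C$ is a
manifold proper over $\Delta$, and
\begin{equation}\label{eq:blowup}
 V(\Bl_TM)-V(F)=V(M)-V(T).
\end{equation}

\emph{Step 2: complements of snc divisors.}
For an snc divisor $D\subset M$, put
\[
 V(M,D)=\sum_J(-1)^{|J|}V(D_J).
\]
Let $T$ be a connected closed submanifold having normal crossings with
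$D$. On $M'=\Bl_TM$, let $D'_i$ be the strict transform of $D_i$, and let
$D'$ be their union. Then $D'_J$ is the blow-up of $D_J$ along
$T\cap D_J$, with exceptional divisor $D'_J\cap F$; components of $D_J$
contained in $T$ disappear. Applying \eqref{eq:blowup} to each $D_J$
gives
\begin{equation}\label{eq:pair}
 V(M',D'\cup F)=V(M,D)-\sum_J(-1)^{|J|}V(T\cap D_J).
\end{equation}
If $T\subset D_i$ for some $i$, the terms for $J$ and $J\cup\{i\}$,
$i\notin J$, cancel in the last sum. By Theorem~\ref{ext:WF}, $V(M,D)$ is
therefore unchanged by any bimeromorphic map that is an isomorphism on
the complements of the divisors.

Now let $C$ be a smooth Zariski open subset of an irreducible space
$\overline C$ proper over $\Delta$. Choose a resolution
$M\to\overline C$ that is an isomorphism over $C$ and for which
$D=M\setminus C$ is an snc divisor. We have shown that $V(C):=V(M,D)$ is
well defined.

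\emph{Step 3: additivity.}
Let $C$ be as in Step~2, and let $C_1\subsetneq C$ be a connected
Zariski closed submanifold. Choose $(M,D)$ so that the closure $T$ of
$C_1$ is smooth and has normal crossings with $D$. The last sum in
\eqref{eq:pair} is then $V(C_1)$, and we obtain
\begin{equation}\label{eq:scissor}
 V(C\setminus C_1)=V(C)-V(C_1).
\end{equation}

Suppose inductively that $V$ is defined and additive on constructible
sets of dimension less than $\delta$. Let $\dim C=\delta$. Any proper
Zariski closed subset of $C$ can be removed in finitely many steps, each
removing a connected closed submanifold of what remains. Hence
\eqref{eq:scissor} holds for every proper Zariski closed $C_1\subset C$.
For a constructible set $A$ of dimension $\delta$, choose disjoint
nonempty smooth Zariski open subsets $C_\alpha\subset A$, one in each
$\delta$-dimensional component of $\overline A$, and set
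\[
 V(A)=\sum_\alpha V(C_\alpha)
 +V\Bigl(A\setminus\bigcup_\alpha C_\alpha\Bigr).
\]
By \eqref{eq:scissor}, this does not change when the $C_\alpha$ are
shrunk. It is therefore well defined and additive. This proves (a).

\emph{Step 4: the remaining properties.}
By (a), it is enough to check (b) and (c) for $C$ as in Step~2. Property
(b) is the invariance proved there. For (c), pull $\mathcal E$ back to
$M$ and apply Step~1 to each $D_J$.

If such a set $C$ is vertical, then $M$ is a connected compact manifold.
Its Poincar\'e polynomial $V(M)$ is monic of degree $2\dim C$, and the
other terms of $V(M,D)$ have smaller degree. Together with (a), this
proves (d).
\end{proof}

\end{document}
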